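\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{Oscillators at resonance, periodic nonlinearities and unbounded motions}
\footnotetext{2020 {\it Mathematics Subject Classification.} 34C11; 34C15, 34C29, 37J40.}
\footnotetext{{\it Key words and phrases}: Resonance, Littlewood's problem, pendulum, averaging, invariant curve.}}
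\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A harmonic oscillator forced at its own period has only bounded motions if the resonant Fourier coefficient of the force vanishes. We show that this can be destroyed by adding a pendulum term $a\sin x$, however small. Some solutions then escape along a spiral, with amplitude of order $(t/\log t)^{2/5}$. An explicit criterion decides whether all solutions are bounded, for every $a\neq0$ and an open and dense set of smooth forcings.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a pendulum attached to a linear spring and driven by a periodic force,
\begin{equation}\label{eq}
\ddot x+n^2x+a\sin x=p(t).
\end{equation}
Here $n\geq1$ is an integer, $a\neq0$, and $p$ is smooth and $2\pi$-periodic. The linear part is an isochronous center in resonance with the force. We study Littlewood's problem \cite{Littlewood} for this equation: are all solutions bounded?

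The problem is well understood for $\ddot x+n^2x+g(x)=p(t)$ when $g$ has finite limits at $\pm\infty$. The answer depends on the condition of Lazer and Leach \cite{LL},
\begin{equation}\label{LL}
\abs{I_n(p)}<2\abs{g(+\infty)-g(-\infty)},\qquad I_n(p):=\int_0^{2\pi}p(t)e^{int}dt.
\end{equation}
Together with regularity assumptions it implies that all solutions are bounded, see \cite{Ortega99,Liu}. When the inequality is reversed there are unbounded solutions, see \cite{AO} and the recent paper \cite{KL}. The work closest to ours is that of Wang, Piao and Wang \cite{WPW}. They proved that boundedness under \eqref{LL} persists when an oscillating periodic term is added to $g$.

In \eqref{eq} the periodic term stands alone and the right hand side of \eqref{LL} is zero. If $I_n(p)\neq0$ then, by the Riemann--Lebesgue lemma, the Poincar\'e map is asymptotic at infinity to a non-trivial translation, and unbounded solutions exist. What remains is the case
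\[
I_n(p)=0,
\]
in which both sides of \eqref{LL} vanish and the sine has to decide. To our knowledge the problem has been open in this case. A different degenerate case, for asymmetric oscillators, was recently studied in \cite{LiangLi}.

We prove that the answer is negative for every $n$ and every $a\neq0$. For example,
\begin{equation}\label{example}
\ddot x+x+a\sin x=\frac{\pi}{2}-3\sin2t-\frac34\cos2t+\frac{35}{4}\cos6t
\end{equation}
has an unbounded solution if $0<\abs a<16$, while all its solutions are bounded if $a=0$ or $\abs a>16$. We also solve the problem for generic forcings. For $n\geq2$ the generic equation has only bounded solutions. For $n=1$ both behaviours occur on open sets, and they are told apart by an integer and a threshold that are computed from $p$.

The starting idea comes from Ortega and Rojas \cite{OR}. They average the perturbation of an isochronous center along the unperturbed orbits and obtain a function on a cylinder. Resonance occurs when this function stays away from zero, and to check this one must understand its limit at infinite amplitude. For the linear center their function vanishes identically if $I_n(p)=0$, so we average the sine instead. At large amplitude the sine acts like a train of impulses at the turning points, and the limit is again an explicit function. When it has no zeros, all solutions are bounded. Each zero produces a row of saddles of the averaged Hamiltonian. If the zero level avoids these saddles with the right pattern, it is a spiral going to infinity. In \cite{OR} the escape is deduced from Massera's theorem. That is not possible here, because the averaged Hamiltonian has critical points at arbitrarily large amplitudes, and we use a shooting argument along the spiral.

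Some other ideas are borrowed. The exchange of time and angle is used as in \cite{Levi,WPW}. Stationary phase was applied to periodic nonlinearities at resonance in \cite{Dancer,SS}. Grids of separatrices for a resonant oscillator were described by Chernikov, Sagdeev, Usikov, Zakharov and Zaslavsky \cite{web}.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:averaging} contains a normal form at infinity and Section~\ref{sec:grid} describes its level curves. Unbounded solutions are constructed in Section~\ref{sec:unbounded} and boundedness is proved in Section~\ref{sec:bounded}. The last section deals with genericity and with the examples.

\section{Statement of the main results}\label{sec:results}

Let $\mathcal P_n$ be the space of real $2\pi$-periodic $C^\infty$ functions with $I_n(p)=0$, endowed with the $C^\infty$ topology. For $p\in\mathcal P_n$ we fix a $2\pi$-periodic solution $P$ of $\ddot P+n^2P=p$ and define
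\[
\Psi_p(\theta)=\sum_{k=0}^{2n-1}\exp\Bigl(i(-1)^kP\bigl(\theta+\tfrac{k\pi}{n}\bigr)\Bigr).
\]
Another choice of $P$ multiplies $\Psi_p$ by a function of modulus one, so the zeros depend only on $p$. All solutions of \eqref{eq} are defined on $\R$. A solution is called bounded if $\sup_{\R}(\abs x+\abs{\dot x})<\infty$.

We begin with $n=1$. In this case
\[
\Psi_p=2e^{iD}\cos E,\qquad E(\theta)=\frac{P(\theta)+P(\theta+\pi)}{2},\qquad D(\theta)=\frac{P(\theta)-P(\theta+\pi)}{2}.
\]
The function $E$ is the only $\pi$-periodic solution of $\ddot E+E=\frac12(p(t)+p(t+\pi))$. Assume that
\begin{enumerate}
\item[$(H)$] the function $\cos E$ has zeros and all of them are simple.
\end{enumerate}
Let $\theta_1,\dots,\theta_m$ be the zeros in $[0,\pi)$. With the convention $\sign0=0$, we define
\[
\nu(p)=\sum_{j=1}^m\sign\bigl(E'(\theta_j)E''(\theta_j)\bigr),\qquad \mu(p)=2\min_{1\leq j\leq m}\abs{E''(\theta_j)}.
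\]

\begin{thmx}\label{thmA}
Let $n=1$ and let $p\in\mathcal P_1$ satisfy $(H)$. If $\nu(p)\neq0$ and $0<\abs a<\mu(p)$, then \eqref{eq} has a solution such that
\[
c\Bigl(\frac{t}{\log t}\Bigr)^{2/5}\leq\abs{x(t)}+\abs{\dot x(t)}\leq C\Bigl(\frac{t}{\log t}\Bigr)^{2/5}
\]
for all large $t$ and some constants $c,C>0$.
\end{thmx}

Both conditions are sharp.

\begin{thmx}\label{thmB}
Let $n=1$ and let $p\in\mathcal P_1$ satisfy $(H)$. If $\nu(p)=0$ or $\abs a>\mu(p)$, then all solutions of \eqref{eq} are bounded.
\end{thmx}

\begin{rem}
If $p$ is even or odd then $E'E''$ is odd and the zeros of $\cos E$ are symmetric, so $\nu(p)=0$. The escape in Theorem~\ref{thmA} therefore needs a force that breaks these reversing symmetries.
\end{rem}

The next result applies to every $n$ and every $a\neq 0$.

\begin{thmx}\label{thmC}
If $p\in\mathcal P_n$ and $\Psi_p$ has no zeros, then all solutions of \eqref{eq} are bounded.
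\end{thmx}

The three theorems together decide the problem for generic forcings.

\begin{prop}\label{generic}
Fix $a\neq0$. If $n\geq2$, Theorem~\ref{thmC} applies on an open and dense subset of $\mathcal P_n$. If $n=1$, there is an open and dense subset of $\mathcal P_1$ at each point of which one of the three theorems applies. The forcings satisfying the hypotheses of Theorem~\ref{thmA} form a non-empty open subset of $\mathcal P_1$.
\end{prop}

We do not obtain a classification of all forcings. For $n=1$ we leave out multiple zeros of $\cos E$ and the case $\nu(p)\neq0$, $\abs a=\mu(p)$. For $n\geq2$ we give no general criterion when $\Psi_p$ has zeros. However, unbounded solutions occur for every $n$, and in fact for every rational frequency. Put
\[
P_0(t)=\frac\pi2+\Bigl(1+\frac12\sin4t\Bigr)\sin2t .
\]

\begin{cor}\label{corolario}
Let $\omega>0$ be rational and let $k$ be a positive integer with $k\omega\in\Z$. Let $P(t)=P_0(k\omega t)$ and $p=\ddot P+\omega^2P$. Then
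\[
\ddot x+\omega^2x+a\sin x=p(t)
\]
has an unbounded solution if $0<\abs a<16k^2\omega^2$. All its solutions are bounded if $a=0$ or $\abs a>16k^2\omega^2$.
\end{cor}

Here $p$ is a trigonometric polynomial of period $2\pi$, and $k$ can be arbitrarily large. Equation \eqref{example} corresponds to $\omega=k=1$.

\section{Averaging at infinity}\label{sec:averaging}

\subsection{The angle as independent variable}

We take $nt$ as the new time and keep the letters $a$ and $P$ for $a/n^2$ and $P(\cdot/n)$. Then $y=x-P$ solves
\begin{equation}\label{eqy}
\ddot y+y+a\sin(y+P(t))=0,
\end{equation}
where $P$ has period $2\pi n$. The function $\Psi_p$ becomes $\Psi(\theta)=\sum_{k=0}^{2n-1}\exp(i(-1)^kP(\theta+k\pi))$. Nothing changes when $n=1$.

In the coordinates $y=\sqrt{2I}\cos\varphi$, $\dot y=-\sqrt{2I}\sin\varphi$ the Hamiltonian is
\[
h=I-a\cos\bigl(\sqrt{2I}\cos\varphi+P(t)\bigr).
\]
For large $I$ we have $\dot\varphi=\partial h/\partial I>0$. We can solve for $I=I(h,t,\varphi)$ and use $\varphi$ as independent variable, with $dt/d\varphi=\partial I/\partial h$ and $dh/d\varphi=-\partial I/\partial t$. Set
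\[
r=\sqrt{2h},\qquad\theta=t-\varphi,\qquad K=I-h.
\]
We obtain a Hamiltonian system for the area form $r\,d\theta\wedge dr$,
\begin{equation}\label{sys}
\frac{d\theta}{d\varphi}=\frac1r\frac{\partial K}{\partial r},\qquad\frac{dr}{d\varphi}=-\frac1r\frac{\partial K}{\partial\theta}.
\end{equation}
The function $K(\theta,r,\varphi)$ is $2\pi n$-periodic in $\theta$ and in $\varphi$, and it is determined by
\begin{equation}\label{implicit}
K=a\cos\bigl(\sqrt{r^2+2K}\cos\varphi+P(\theta+\varphi)\bigr).
\end{equation}
We regard \eqref{sys} as a periodic system on the cylinder $\mathcal C=(\R/2\pi n\Z)\times[r_0,\infty)$, with $r_0$ large. Note that $(x^2+\dot x^2)^{1/2}=r+O(1)$.

\subsection{The normal form}

Let $S^\alpha$ be the class of smooth functions $f(\theta,r,\varphi)$, defined for large $r$ and $2\pi n$-periodic in $\theta$ and $\varphi$, such that
\[
\abs{\partial_\theta^j\partial_r^lf}\leq C_{jl}\,r^{-\alpha}\quad\text{for all }j,l\geq0.
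\]
No bound is required for derivatives in $\varphi$. In formulas, $S^\alpha$ also stands for an element of the class. The mean of $f$ in $\varphi$ is denoted by $\overline f$. The bracket $\{f,g\}=r^{-1}(f_\theta g_r-f_rg_\theta)$ maps $S^\alpha\times S^\beta$ into $S^{\alpha+\beta+1}$.

For bounded $K$ we have $\sqrt{r^2+2K}=r+K/r+O(r^{-3})$, and this expansion can be differentiated in $r$ and $K$. Implicit differentiation of \eqref{implicit} gives $K\in S^0$ and
\[
K=K_1+K_2+S^2,\qquad K_1=a\cos\xi,\qquad K_2=-\frac{a^2}{2r}\cos\varphi\,\sin2\xi,
\]
where $\xi=r\cos\varphi+P(\theta+\varphi)$.

\begin{lema}\label{lema:osc}
Let $W=\int_0^\varphi(K_1-\overline{K_1})\,d\varphi$. Then $\overline{K_1}\in S^{1/2}$, $W\in S^{1/2}$ and $\overline{\{K_1,W\}}\in S^{7/4}$.
\end{lema}

\begin{proof}
Every derivative of $K_1$ in $(\theta,r)$ has the form $A=\Re\bigl(e^{ir\cos\varphi}f(\theta,\varphi)\bigr)$, with $f$ smooth and independent of $r$. By van der Corput's lemma \cite[Chapter VIII]{Stein}, the integral of $A$ or of $\varphi A$ over any subinterval of $[0,2\pi n]$ is $O(r^{-1/2})$. This proves the first two assertions.

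Let $B$ be another function of the same form and let $\widehat B=\int_0^\varphi B$. On $[k\pi,(k+1)\pi]$ the same lemma gives
\[
\abs{\widehat B(\varphi)-\widehat B\bigl(k\pi+\tfrac\pi2\bigr)}\leq C\min\Bigl\{r^{-1/2},\frac1{r\abs{\sin\varphi}}\Bigr\}.
\]
The integral of the right hand side is $O(r^{-1}\log r)$. The constant $\widehat B(k\pi+\frac\pi2)$ and the integral of $A$ are both $O(r^{-1/2})$. It follows that
\[
\int_0^{2\pi n}A\,\bigl(\widehat B-\varphi\overline B\bigr)\,d\varphi=O(r^{-1}\log r).
\]
Every derivative of $r\,\overline{\{K_1,W\}}$ is a finite linear combination of such integrals.
\end{proof}

\begin{prop}\label{prop:nf}
For each $N\geq2$ there is a symplectic change of variables $(\theta,r)\mapsto(\theta+S^{3/2},r+S^{3/2})$, periodic in $\varphi$, that transforms $K$ into $H(\theta,r)+S^N$, where
\[
H=\overline{K_1}+\overline{K_2}+S^{7/4}.
\]
\end{prop}

\begin{proof}
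Given $W\in S^\beta$ with $\beta\geq\frac12$, let $Z^s$ be its Hamiltonian flow, with $\varphi$ as a parameter. For $f\in S^\alpha$ and $0\leq s\leq1$ we have
\[
f\circ Z^s=f+s\{f,W\}+S^{\alpha+2\beta+2}.
\]
The change of variables $Z^1$ transforms $K$ into $K\circ Z^1-\int_0^1(\partial_\varphi W)\circ Z^s\,ds$. With the function $W$ of Lemma~\ref{lema:osc} this equals $\overline{K_1}+Q$, where
\[
Q=K_2+\tfrac12\{K_1,W\}+S^2\in S^1,\qquad\overline Q=\overline{K_2}+S^{7/4}.
\]
Suppose now that the Hamiltonian is $H_0+Q$, with $H_0\in S^{1/2}$ independent of $\varphi$ and $Q\in S^\beta$, $\beta\geq1$. The choice $W=\int_0^\varphi(Q-\overline Q)$ transforms it into $H_0+\overline Q+S^{\beta+3/2}$. Finitely many steps complete the proof. After the first of them the new means belong to $S^{5/2}$.
\end{proof}

We keep the names $\theta,r$ for the new variables. The function $H$ and the constants below may depend on $N$, but the exponents will not.

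\begin{lema}\label{lema:H}
For every $n$,
\begin{equation}\label{Hn}
H=\frac{a}{n\sqrt{2\pi r}}\,\Re\bigl(e^{i(r-\pi/4)}\Psi(\theta)\bigr)+S^{3/2}.
\end{equation}
If $n=1$ and $\chi=r-\frac\pi4+D(\theta)$, then
\begin{equation}\label{H1}
H=\frac{a}{\sqrt{2\pi r}}\Bigl(2\cos E(\theta)\cos\chi+\frac1rF_1(\theta,\chi)+S^{5/4}\Bigr).
\end{equation}
The function $F_1$ is smooth and $2\pi$-periodic in both variables, and
\begin{equation}\label{F1}
F_1=-\frac a2-E''(\theta)\sin E(\theta)\sin\chi\qquad\text{whenever }\cos E(\theta)=\cos\chi=0.
\end{equation}
\end{lema}

\begin{proof}
For smooth $f$ supported near $0$, stationary phase \cite[Chapter VIII]{Stein} gives
\[
\frac1{2\pi}\int e^{ir\cos s}f(s)\,ds=\frac{e^{i(r-\pi/4)}}{\sqrt{2\pi r}}\Bigl(f(0)-\frac{i}{2r}f''(0)-\frac{i}{8r}f(0)+O(r^{-2})\Bigr).
\]
The expansion can be differentiated in $r$ and in parameters. The stationary points of $\cos\varphi$ are $\varphi=k\pi$, and at $\varphi=k\pi+s$ we have
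\[
\cos\xi=\cos\bigl(r\cos s+(-1)^kP(\theta+k\pi+s)\bigr).
\]
This yields \eqref{Hn}, since also $\overline{K_2}\in S^{3/2}$.

Let $n=1$. Using $P(\theta)=D+E$ and $-P(\theta+\pi)=D-E$, we find
\[
\overline{K_1}=\frac a{\sqrt{2\pi r}}\,\Re\Bigl[e^{i\chi}\Bigl(e^{iE}\bigl(1+\tfrac{\beta_0}r\bigr)+e^{-iE}\bigl(1+\tfrac{\beta_1}r\bigr)\Bigr)\Bigr]+S^{5/2},
\]
where
\[
\beta_k=\tfrac12(-1)^kP''(\theta+k\pi)+\tfrac i2P'(\theta+k\pi)^2-\tfrac i8.
\]
The leading term of the same formula, with $2r$ in place of $r$, gives
\[
\overline{K_2}=-\frac{a^2}{r\sqrt{4\pi r}}\cos2E\,\sin\bigl(2\chi+\tfrac\pi4\bigr)+S^{5/2}.
\]
Thus \eqref{H1} holds with
\[
F_1=\Re\Bigl[e^{i\chi}\bigl((\beta_0+\beta_1)\cos E+i(\beta_0-\beta_1)\sin E\bigr)\Bigr]-\frac a{\sqrt2}\cos2E\,\sin\bigl(2\chi+\tfrac\pi4\bigr).
\]
If $\cos E=\cos\chi=0$, then $e^{i\chi}=i\sin\chi$, $\cos2E=-1$ and $\sin(2\chi+\frac\pi4)=-1/\sqrt2$. Since $\Re(\beta_0-\beta_1)=E''$, we obtain \eqref{F1}.
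\end{proof}

\section{A grid of saddles}\label{sec:grid}

In this section $n=1$ and $(H)$ holds. The substitution $x\mapsto x+\pi$ changes the sign of $a$ and shifts $E$ by $\pi$. It does not affect $(H)$, $\nu$ or $\mu$, so we assume that $a<0$. We use $(\theta,\chi)$ as coordinates on $\mathcal C$, with $\chi$ vertical, and we write
\[
G=\frac{\sqrt{2\pi}}{a}H,\qquad F_0=2\cos E(\theta)\cos\chi .
\]
The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

The zero set of $F_0$ will be called the \emph{grid}. It consists of $2m$ vertical lines $\theta=\theta_j$, where $\theta_{j+m}=\theta_j+\pi$, and of the horizontal circles $\chi\in\frac\pi2+\pi\Z$. Their intersections are the \emph{nodes}, which divide the grid into \emph{edges}. The components of the complement are the \emph{cells}, positive or negative according to the sign of $F_0$.

For a node $z=(\theta_j,\chi_z)$, let $r_z$ be the corresponding value of $r$ and put
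\[
\sigma_z=\sin E(\theta_j)\sin\chi_z=\pm1,\qquad s_j=\sign\bigl(E'(\theta_j)E''(\theta_j)\bigr).
\]
The sign $\sigma_z$ alternates along each vertical line, and $\sum_{j=1}^{2m}s_j=2\nu(p)$. With $u=\theta-\theta_j$ and $v=\chi-\chi_z$,
\begin{equation}\label{quadratic}
F_0=2\sigma_zE'(\theta_j)\,uv+O(\abs u^3+\abs v^3).
\end{equation}

\begin{lema}\label{lema:grid}
There are $\epsilon,\epsilon_1>0$ such that the following holds for large $r$.
\begin{enumerate}[$(a)$]
\item Each node $z$ lies in a box $B_z$ with coordinates $(U,V)\in[-\epsilon,\epsilon]^2$ in which
\[
G=g_z+r_z^{-1/2}UV,\qquad g_z=r_z^{-3/2}\Bigl(\frac{\abs a}2-\sigma_zE''(\theta_j)+o(1)\Bigr).
\]
The charts and their inverses have derivatives of each order bounded independently of $z$. The four half-axes run along the edges at $z$, and the quadrants $UV>0$ point into the positive cells.
\item Outside the boxes, the set $\abs G\leq\epsilon_1r^{-1/2}$ consists of disjoint strips, one along each edge. In each strip the derivative of $G$ across the edge has modulus $\asymp r^{-1/2}$, so the level curves are graphs over the edge.
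\item On the grid, $\abs G\leq Cr^{-3/2}$.
\end{enumerate}
\end{lema}

\begin{proof}
By \eqref{H1}, on any region of bounded size around $z$ we have $r_z^{1/2}G=F_0+O(r_z^{-1})$ with all derivatives. This gives $(c)$. By \eqref{quadratic} the nodes are non-degenerate saddles of $F_0$, and $F_0$ has no other critical points on the grid. The charts in $(a)$ come from the Morse lemma with parameters, and $(b)$ comes from the implicit function theorem. The saddle of $G$ lies at distance $O(r_z^{-1})$ from $z$. Hence $g_z=G(z)+O(r_z^{-5/2})$, and $G(z)$ is given by \eqref{H1} and \eqref{F1}.
\end{proof}

\section{Unbounded solutions}\label{sec:unbounded}

Throughout this section the hypotheses of Theorem~\ref{thmA} are in force and $N=5$.

\begin{lema}\label{lema:spiral}
The level $G=0$ contains an orbit of $H$ that goes to infinity along a staircase of the grid. If $r_k$ is the value of $r$ at the midpoint of its $k$-th horizontal edge, then $r_k=\frac{\pi\abs{\nu(p)}}{m}k+O(1)$.
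\end{lema}

\begin{proof}
Since $\abs a<2\abs{E''(\theta_j)}$ for all $j$, Lemma~\ref{lema:grid} gives
\begin{equation}\label{gz}
\abs{g_z}\asymp r_z^{-3/2},\qquad\sign g_z=-\sigma_z\sign E''(\theta_j).
\end{equation}
In $B_z$ the zero level is the hyperbola $UV=-r_z^{1/2}g_z$. Its two branches cut off the corners of the two cells whose sign is opposite to that of $g_z$. By \eqref{quadratic} and \eqref{gz}, these are the cells with $\sign(uv)=s_j$. This rule is the same at all nodes of the line $\theta=\theta_j$.

Follow the zero level from left to right. It reaches this line along a horizontal edge, runs along one vertical edge in the direction $-s_j$, and leaves to the right along a horizontal edge. So $\chi$ changes by $-\pi s_j$. After a complete turn around the cylinder it has changed by $-2\pi\nu(p)\neq0$. Each such staircase therefore goes to infinity in one of its two directions, at the stated rate.

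On a horizontal edge the direction of the flow is determined by the sign of $\partial F_0/\partial\chi$, which is opposite on two consecutive edges of the same column. We choose the first edge, at large $r$, so that the flow runs outwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We work with the complete Hamiltonian $H+S^5$. Its vector field differs from that of $H$ by $O(r^{-6})$, and along its solutions
\begin{equation}\label{drift}
\frac{dG}{d\varphi}=O(r^{-13/2}).
\end{equation}
Let $\Sigma_k$ be a short vertical segment through the midpoint of the $k$-th horizontal edge of the staircase. It is parametrized by the value of $G$. Put $\epsilon_k=\sum_{l\geq k}r_l^{-4}=O(r_k^{-3})$.

\medskip\noindent\underline{Claim.} Let $k$ be large. A solution that starts on $\Sigma_k$, at any value of $\varphi$ and with $\abs G\leq\epsilon_k$, follows the staircase and crosses $\Sigma_{k+1}$ transversally after a time $\asymp r_k^{3/2}\log r_k$. Meanwhile $G$ changes by at most $r_k^{-4}$.

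\medskip
To prove this, follow the solution as long as $\abs G\leq r_k^{-2}$. In a strip it moves along the edge with speed $\asymp r_k^{-3/2}$. In a box, \eqref{gz} shows that $UV=r_z^{1/2}(G-g_z)$ has the sign of $-g_z$ and modulus $\asymp r_k^{-1}$. Hence the solution stays in the same quadrant as the orbit of Lemma~\ref{lema:spiral}, and $\abs U,\abs V\geq c/r_k$.

In the box the area form is $r_zw\,dU\wedge dV$ with $\abs w\asymp1$. Therefore $\log\abs U$ is monotone, with derivative of modulus $\asymp r_k^{-3/2}$. It varies between $-\log r_k+O(1)$ and $\log\epsilon$, so the box is crossed in a time $\asymp r_k^{3/2}\log r_k$.

There are two boxes between $\Sigma_k$ and $\Sigma_{k+1}$. By \eqref{drift} the total change of $G$ is $O(r_k^{-5}\log r_k)$. In particular the condition $\abs G\leq r_k^{-2}$ never fails, and the Claim is proved.

Now fix a large $k_0$ and start at $\varphi=0$ from the arc $J_{k_0}=\Sigma_{k_0}\cap\{\abs G\leq\epsilon_{k_0}\}$. Suppose that we have found a compact subarc $J_k$ whose solutions arrive at $\Sigma_k$ with $\abs G\leq\epsilon_k$, and that those from its two endpoints arrive with $G=\epsilon_k$ and $G=-\epsilon_k$. By the Claim, the value of $G$ on arrival at $\Sigma_{k+1}$ is a continuous function on $J_k$. Since $\epsilon_k-r_k^{-4}=\epsilon_{k+1}$, it is at least $\epsilon_{k+1}$ at one endpoint and at most $-\epsilon_{k+1}$ at the other. So there is a compact subarc $J_{k+1}\subset J_k$ with the same property.

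A point of $\bigcap_kJ_k$ gives a solution that crosses all the segments. It reaches $\Sigma_k$ at
\[
\varphi\asymp\sum_{l=k_0}^{k-1}l^{3/2}\log l\asymp k^{5/2}\log k,
\]
and between $\Sigma_k$ and $\Sigma_{k+1}$ we have $r\asymp k$ and $\theta=O(k)$. In the original variables $t=\varphi+\theta+o(1)\asymp k^{5/2}\log k$ and $\abs x+\abs{\dot x}\asymp k$. This is the stated growth.
\end{proof}

\section{Bounded solutions}\label{sec:bounded}

\subsection{A criterion}

We use Moser's small twist theorem \cite{Moser} in the following form, see \cite{Ortega01}. There are an integer $\ell$ and a number $\epsilon_0>0$ with this property. Consider a smooth embedding of $(\R/2\pi\Z)\times[1,2]$ into the cylinder,
\[
\psi_1=\psi+\beta+\delta v+\delta f_1(\psi,v),\qquad v_1=v+\delta f_2(\psi,v),
\]
with $\beta\in\R$, $0<\delta<1$ and $\|f_1\|_{C^\ell}+\|f_2\|_{C^\ell}<\epsilon_0$. If every simple closed curve going around the cylinder meets its image, then there is an invariant curve going around the cylinder.

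The order $N$ of the normal form is at our disposal, so it is enough to have polynomial bounds on the twist.

\begin{lema}\label{lema:kam}
Assume that there is $M\geq1$ such that, for every $N$, the following holds for arbitrarily large $R$. There are an interval $J$ of length at least $R^{-M}$ and a smooth family of simple closed curves
\[
\Gamma_g\subset\{H=g\}\cap\{R\leq r\leq R^2\},\qquad g\in J,
\]
going around $\mathcal C$. On these curves $\abs{\nabla H}\geq R^{-M}$, and their periods satisfy $T(g)\leq R^M$ and $\abs{T'(g)}\geq R^{-M}$. Then all solutions of \eqref{eq} are bounded.
\end{lema}

\begin{proof}
The exponents $M_1,M_2$ below depend only on $M$ and $\ell$. Let $\psi$ be $2\pi/T(g)$ times the time elapsed along $\Gamma_g$ from a fixed gradient line of $H$.

The curves have length $O(R^M)$, and $T$ is bounded below. Each curve is covered by polynomially many squares, of polynomially small side, in which $H$ and one of $\theta,r$ are coordinates. In such a square the time is obtained by integrating $r/H_r$ or $r/H_\theta$. Hence $T$, the chart $(\psi,g)$ and its inverse have derivatives up to order $\ell+2$ bounded by $R^{M_1}$.

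The frequency $\Omega=2\pi/T$ satisfies $\abs{\Omega'}\geq R^{-3M}$. So its range contains an interval $[\beta,\beta+3\delta]$ with $\delta=R^{-4M}/4$. Define $v\in[0,3]$ by $\Omega(g)=\beta+\delta v$. The system with Hamiltonian $H+S^N$ becomes
\[
\frac{d\psi}{d\varphi}=\beta+\delta v+O(R^{M_2-N}),\qquad\frac{dv}{d\varphi}=O(R^{M_2-N}),
\]
where the estimates hold in $C^\ell$ with respect to $(\psi,v)$.

Fix $N>M_2+4M$. For large $R$, the map from $\varphi=0$ to $\varphi=2\pi n$ satisfies the smallness condition of the twist theorem on $1\leq v\leq2$. It has the intersection property because it is exact symplectic. The solutions starting on the invariant curve form a torus that separates $r\leq R/2$ from $r\geq2R^2$. An unbounded solution of \eqref{eq} would have to cross such a torus for large $R$, which contradicts uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

Write $\Psi=\abs\Psi e^{i\gamma}$ with $\gamma:\R\to\R$ smooth. The definition of $\Psi$ shows that $\Psi(\theta+\pi)$ is the complex conjugate of $\Psi(\theta)$. Hence $\gamma(\theta+\pi)+\gamma(\theta)$ is constant, and $\gamma$ is $2\pi$-periodic.

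Let $r=R+\rho$ with $R\in2\pi\Z$. By \eqref{Hn}, as $R\to\infty$,
\[
\frac{n\sqrt{2\pi R}}{a}\,H\longrightarrow\abs{\Psi(\theta)}\cos\bigl(\rho-\tfrac\pi4+\gamma(\theta)\bigr)
\]
with all derivatives, uniformly for bounded $\rho$. Let $c=\min\abs\Psi$. For $g\in[c/3,2c/3]$ the limit has a regular level curve of value $g$ that is the graph of a positive periodic function $\rho(\theta)$. These curves persist for large $R$. By \eqref{sys} their periods are
\[
\frac{n\sqrt{2\pi}}{\abs a}R^{3/2}\Bigl(\int_0^{2\pi n}\frac{d\theta}{\sqrt{\abs{\Psi(\theta)}^2-g^2}}+o(1)\Bigr),
\]
where the error is small in $C^1$ with respect to $g$. The integral has positive derivative in $g$. Lemma~\ref{lema:kam} applies with $M=2$.\qed

\subsection{Proof of Theorem~\ref{thmB}}

We return to the notation of Section~\ref{sec:grid}. The invariant curves may now be very long. They will be found close to a saddle, where the period diverges and provides the twist.

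\begin{lema}\label{lema:loop}
Under the hypotheses of Theorem~\ref{thmB} there is $c>0$ such that, for every large $R$, the region $2R\leq r\leq3R$ contains a loop going once around $\mathcal C$ on which $G\geq cR^{-3/2}$.
\end{lema}

\begin{proof}
Two positive cells with a common node $z$ are joined, along the diagonal of $B_z$, by an arc on which $G\geq g_z$. Inside a positive cell we can move between its boxes keeping $G\geq c_1r^{-1/2}$.

Each positive cell has two nodes on its right side, with opposite values of $\sigma_z$. Choose one with $\sigma_zE''(\theta_j)\leq0$. Then $g_z\geq\frac14\abs ar_z^{-3/2}$ by Lemma~\ref{lema:grid}. If $s_j\neq0$, formula \eqref{quadratic} shows that the positive cells at this node are those with $\sign(uv)=-s_j$. So passing through it to the right changes the height of the cell by $-\pi s_j$.

After $2m$ such passages we are in a positive cell of the initial column. If $\mu(p)>0$ and $\nu(p)=0$, it is the initial cell and the loop closes.

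Otherwise $\abs a>\mu(p)$, and there is $j$ with $\abs{E''(\theta_j)}<\abs a/2$. At all nodes of the line $\theta=\theta_j$ we then have $g_z\geq c_2r_z^{-3/2}$, with $c_2>0$. All the positive cells adjacent to this line are connected through these nodes. We start in one of them, make the $2m$ passages, and return to it by a bounded number of steps along the line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $R$ be large and put $f=R^{1/2}G$. On the loop of Lemma~\ref{lema:loop} we have $f\geq c/R$. By Lemma~\ref{lema:grid}$(c)$ there is $L>3$, independent of $R$, such that $f\leq c/(2R)$ on a horizontal circle of the grid with $r=LR+O(1)$. Let $\mathcal A$ be the annulus between $r=R$ and this circle.

On the part of the grid in $\mathcal A$ we have $\abs f\leq C_0/R$. There are $O(R)$ boxes and strips meeting $\mathcal A$. After a bounded rescaling of $U$ and $V$, in each box
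\[
f=f_z+UV,\qquad f_z=R^{1/2}g_z=O(R^{-1}).
\]
The centers of the boxes are the only critical points of $f$ at levels of size $O(R^{-1})$.

\medskip\noindent\underline{Step 1: a closed level curve.} There are $O(R)$ values $f_z$. So we can choose $g_1\in(\frac c{2R},\frac cR)$ at distance at least $d=c_3R^{-2}$ from all of them. Consider the component of $\{f<g_1\}\cap\mathcal A$ that contains the upper circle. It does not meet the loop, so it lies in $r\geq2R$. Its boundary consists of the upper circle and of regular closed curves of the level $g_1$. One of these curves, $\Gamma_{g_1}$, must go around the cylinder.

\medskip\noindent\underline{Step 2: continuation up to a saddle.} Move $\Gamma_{g_1}$ by the flow of $\nabla f/\abs{\nabla f}^2$, with the gradient taken in $(\theta,\chi)$. We obtain closed curves $\Gamma_g\subset\{f=g\}$ for $g$ in a maximal interval $[g_1,g_*)$.

In the strips $\abs{\nabla f}$ is bounded below, and in the boxes $\abs{\nabla f}\geq c_4\abs{f-f_z}^{1/2}$. Hence each point moves by $O(R^{-1/2})$ as long as $g\leq2C_0/R$. It cannot reach the upper circle, where $f<g_1$, so the curves remain in the interior of $\mathcal A$. Each of them crosses the line $\theta=\theta_1$, and therefore $g_*\leq C_0/R$. It follows that, as $g\uparrow g_*$, the curves accumulate at a saddle with $f_z=g_*$. In particular $g_*\geq g_1+d$.

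Suppose that $\Gamma_g$ meets $B_z$. Then it contains a branch of the hyperbola $UV=g-f_z$. By continuity the family contains the corresponding branch for every level in $[g_1,g_*)$ on the same side of $f_z$. Since the family is regular on compact subintervals, $f_z\notin[g_1,g_*)$. We conclude that
\begin{equation}\label{gap}
f_z\geq g_*\qquad\text{or}\qquad f_z\leq g_1-d,
\end{equation}
and that at least one branch of $\Gamma_g$ has $f_z=g_*$.

\medskip\noindent\underline{Step 3: the twist.} The period of $\Gamma_g$ for the flow of $H$ is $\sqrt{2\pi}\abs a^{-1}R^{3/2}\tau(g)$, where
\[
\tau(g)=\oint_{\Gamma_g}\frac rR\,\frac{ds}{\abs{\nabla f}}
\]
and $ds$ is arc length. The strips contribute $O(R)$ to $\tau$ and to $\tau'$. Up to the signs of $U$ and $V$, a branch in $B_z$ contributes
\[
\tau_z=\int_{\eta/e}^{e}w\Bigl(U,\frac\eta U\Bigr)\frac{dU}U,\qquad\eta=\abs{g-f_z}.
\]
Here $e\asymp1$ is the size of the box, and $w\asymp1$ is the density of $(r/R)\,d\theta\,d\chi$ in the chart. Its derivatives are uniformly bounded. Write
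\[
w(U,V)=w_z+Uw_1(U)+Vw_2(V)+UVw_3(U,V).
\]
The first term gives $w_z(2\log e-\log\eta)$. The next two give functions of $\eta$ with bounded derivative, and the last one gives a function with derivative $O(\abs{\log\eta})$. Thus
\[
\frac{d\tau_z}{dg}=\frac{w_z}{f_z-g}+O\bigl(\abs{\log\eta}\bigr),\qquad w_z\asymp1.
\]

Now restrict $g$ to the interval $R^{-4}\leq g_*-g\leq2R^{-4}$ and use \eqref{gap}. All logarithms are $O(\log R)$. The quotients with $f_z\geq g_*$ are positive, and one of them is at least $c_5R^4$. The remaining quotients add up to $O(R/d)=O(R^3)$. Consequently
\[
\tau'(g)\geq\tfrac12c_5R^4,\qquad\tau(g)=O(R\log R),\qquad\abs{\nabla f}\geq c_6R^{-2}\ \text{ on }\Gamma_g.
\]
Since $H=a(2\pi R)^{-1/2}f$, the hypotheses of Lemma~\ref{lema:kam} hold with $M=5$.
\end{proof}

\section{Generic forcings and examples}\label{sec:generic}

\begin{proof}[Proof of Corollary~\ref{corolario}]
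The case $a=0$ is clear. In the time $s=\omega t$ the equation is \eqref{eq} with $n=1$, coefficient $a/\omega^2$ and $E(s)=P_0(ks)$. Since $\abs{P_0-\frac\pi2}\leq\frac32$, the function $\cos P_0$ vanishes exactly when $\sin2t=0$. From
\[
P_0(t)=\tfrac\pi2+\sin2t+\tfrac14(\cos2t-\cos6t)
\]
we obtain $(P_0',P_0'')=(2,8)$ at $t=0$ and $(P_0',P_0'')=(-2,-8)$ at $t=\frac\pi2$. So $(H)$ holds, $\nu=2k$ and $\mu=16k^2$. The conclusion follows from Theorems~\ref{thmA} and~\ref{thmB}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
We return to the original time. The condition that $\Psi_p$ has no zeros is open.

Let $n\geq2$. Consider the set $\mathcal Z$ of points $u\in\R^{2n}$ with $\sum_k\exp(i(-1)^ku_k)=0$. It is a submanifold of codimension two wherever the summands are not collinear. The collinear configurations form countably many lines, which have codimension $2n-1\geq3$.

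Let $Q$ run over the space $\mathcal T$ of real trigonometric polynomials of degree at most $n$. Replacing $P$ by $P+Q$ keeps the forcing in $\mathcal P_n$. By trigonometric interpolation, the map
\[
(\theta,Q)\in\R\times\mathcal T\longmapsto\bigl((P+Q)(\theta+\tfrac{k\pi}n)\bigr)_{0\leq k<2n}
\]
is a submersion. The preimage of $\mathcal Z$ is contained in countably many submanifolds of codimension at least two, so its projection on $\mathcal T$ has measure zero. Thus Theorem~\ref{thmC} applies for almost every $Q$, and density follows.

Let $n=1$. Consider the forcings such that $E'\neq0$ and $E''\notin\{0,\pm a/2\}$ at every zero of $\cos E$. They form an open set, and each of them is covered by one of the three theorems. To prove density we may assume that $E$ is a non-constant trigonometric polynomial. Then only finitely many points of $[0,\pi)$ satisfy $E'=0$ or $E''\in\{0,\pm a/2\}$. Adding a constant to $p$ adds the same constant to $E$. For all but countably many constants, $\cos E$ vanishes at none of those points.

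Finally, the forcings with $(H)$ and $\mu>0$ form an open set on which $\nu$ is locally constant and $\mu$ is continuous. Hence the hypotheses of Theorem~\ref{thmA} are open. They hold for $P(t)=P_0(kt)$ when $16k^2>\abs a$.
\end{proof}

\end{document}
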